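# A short proof of the Guo–Xia criterion for partial interference cancellation group decoding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo and Xia characterized the linear space-time block codes that have full power gain order under partial interference cancellation (PIC) group decoding and under its successive version (PIC-SIC). We prove their criterion, in both directions and for both decoders, from one fact: a limit of matrices of rank $r$ cannot have rank $r+1$. The 2008 wording of the criterion is false, so we prove the authors' corrected form, under a hypothesis weaker than their standing rank assumption. We also show that a rank hypothesis cannot simply be dropped: their own $2\times3$ code satisfies the corrected criterion but loses diversity. For codes outside the hypothesis we give an exact criterion, and we prove that the Guo–Xia condition still gives full diversity with their MMSE-type group decoder.

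## 1. The theorem

Numbered items of [1] refer to its 2008 arXiv version. All norms are Euclidean or Frobenius, and $M^*$ is the conjugate transpose.

### The model

Let $\mathbb F=\mathbb C$, or $\mathbb F=\mathbb R$ if real and imaginary parts are treated as separate symbols. Let $\mathcal A\subset\mathbb F$ be a finite constellation with at least two points, and put $\Delta\mathcal A=\mathcal A-\mathcal A$.

A linear dispersion code is a real-linear map $X:\mathbb F^n\to\mathbb C^{n_t\times t}$. For a channel $H\in\mathbb C^{n_r\times n_t}$ and signal-to-noise ratio $\rho$, the receiver sees
$$y=\sqrt\rho\,G(H)x+w,\qquad x\in\mathcal A^n .$$
The vector $G(H)x$ is an isometric rewriting of $HX(x)$. Thus the equivalent channel matrix $G(H)$ is real-linear in $H$, and after absorbing the power normalization into $X$,
$$\|G(H)x\|=\|HX(x)\|. \tag{1}$$

Partition the symbol indices into groups $I_1,\dots,I_N$. For PIC-SIC, number the groups in their fixed decoding order; each decoded group is subtracted from $y$. The indices that interfere with group $k$ are
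$$J_k=\bigcup_{j\ne k}I_j\quad\text{(PIC)},\qquad\qquad J_k=\bigcup_{j>k}I_j\quad\text{(PIC-SIC)}.$$

Let $B_k(H)$ consist of the columns of $G(H)$ indexed by $J_k$, and let $V_k(H)$ be their span. Stage $k$ of the decoder projects onto $V_k(H)^\perp$ and chooses the nearest candidate for group $k$.

Let $D_k$ be the finite set of nonzero vectors in $(\Delta\mathcal A)^n$ supported on $I_k$. For a difference $a\in D_k$, the projection of $G(H)a$ has length
$$\delta_k(H,a)=\operatorname{dist}\bigl(G(H)a,\;V_k(H)\bigr).$$

### The statement

Consider four conditions.

- **(P) Power gain order $n_rn_t$** [1, Definition 5]. There is $c>0$ such that $\delta_k(H,a)\ge c\|H\|\|a\|$ for all $k$, all $a\in D_k$ and all $H$.
- **(F) Full rank.** $X(d)$ has rank $n_t$ for every nonzero $d\in(\Delta\mathcal A)^n$.
- **(S) Group independence.** $G(H)a\notin V_k(H)$ for all $k$, all $a\in D_k$ and all $H\neq0$.
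- **(R) Constant rank.** For each $k$, the rank of $B_k(H)$ is the same for all $H\ne0$.

Guo and Xia assume throughout that the interference matrices have full column rank [1, text following (14)]. This is a special case of (R).

**Theorem 1.** *For either decoder, (P) implies (S), and (S) implies (F). If (R) holds, then (S) implies (P). In particular, under (R), every stage has power gain order $n_rn_t$ if and only if (F) and (S) hold.*

## 2. Previous results and what is new

**The statement.** The Main Theorem of [1] is printed with a weaker condition in place of (S): no *single column* of group $k$ lies in $V_k(H)$. That condition follows from (S), so its necessity is part of Theorem 1. It is not sufficient (Example 1), so the literal 2008 wording cannot be proved. The authors replaced it by (S) in their correction [2]; see also [3, Theorems 1 and 3].

**The known proof.** The proof in [1] has four parts:

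1. a compactness lemma for scale-invariant channel matrices (Lemma 4, Appendix D);
2. a translation of (F) into linear independence over $\Delta\mathcal A$, by eigenvalue decompositions (Theorem 2, Appendix E);
3. a verification that the projected channel satisfies the compactness lemma, using the projector formula $I-B_k(B_k^*B_k)^{-1}B_k^*$, its scale invariance and, tacitly, its continuity;
4. an orthogonal decomposition for necessity, and further arguments for PIC-SIC.

Natarajan and Rajan [3] simplified the algebraic part. They restated (S) as a rank condition on codewords and observed that it implies (F). They take sufficiency from Guo and Xia, as does their later paper [4, Theorem 3]. The simplest previous proof I know therefore combines their observation with parts 1 and 3.

**What is new.**

- Sufficiency is proved by a single limit of the augmented matrix $[\,B_k\mid v\,]$. The proof needs no auxiliary lemma, projector formula, matrix inverse or eigenvalue. It treats both decoders at once and requires only constant rank.
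- The corrected criterion is quoted in [3, 4] without any rank hypothesis. Example 2 shows that it is false in that form, and also refutes Theorem 3 of [1]. I know of no earlier record of this failure.
- Section 5 shows what remains true with no rank hypothesis.

I keep two earlier ideas. Normalizing $H$ to the compact unit sphere comes from [1, 5], and the implication (S) ⇒ (F) is the observation of [3].

Section 3 contains the entire proof of Theorem 1. It uses nothing from the later sections.

## 3. Proof of Theorem 1

**(P) ⇒ (S).** A vector at positive distance from $V_k(H)$ does not lie in $V_k(H)$.

**(S) ⇒ (F).** Let $d\in(\Delta\mathcal A)^n$ be nonzero, and let $I_k$ be the first group on which it is nonzero. Then $d=a+u$, with $a\in D_k$ and $u$ supported on $J_k$. For every $H\neq0$, (S) gives $G(H)d\ne0$, so $HX(d)\ne0$ by (1). Hence the $n_t$ rows of $X(d)$ are linearly independent.

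**(S) and (R) ⇒ (P).** There are finitely many pairs $(k,a)$, and $\delta_k(sH,a)=s\,\delta_k(H,a)$ for $s>0$. So if (P) fails, then for one pair $(k,a)$ there are channels $H_j$ of norm $1$ and vectors $v_j\in V_k(H_j)$ with $G(H_j)a-v_j\to0$. Pass to a subsequence with $H_j\to H$, where $\|H\|=1$. Then
$$\bigl[\,B_k(H_j)\mid v_j\,\bigr]\;\longrightarrow\;\bigl[\,B_k(H)\mid G(H)a\,\bigr].$$
Let $r$ be the constant rank of $B_k$. Each matrix on the left has rank $r$, while the limit has rank $r+1$ by (S). This is impossible, because the minors of order $r+1$ are continuous. ∎

### Consequences

With one group, (R) holds with $r=0$ and (S) is (F). This gives the classical rank criterion. With singleton groups, (S) says that $G(H)$ has full column rank for $H\ne0$, which itself implies (R). This gives the Shang–Xia criterion for zero forcing [6].

The passage from power gain to diversity is also short. In all probability statements, $x$ is uniform on $\mathcal A^n$, the entries of $H$ are i.i.d. $\mathcal{CN}(0,1)$, and $w$ is white Gaussian noise with variance $1/2$ per real coordinate. These are independent. Put $L=n_rn_t$. The density of $H$ is at most $\pi^{-L}$, and a ball of radius $s$ in $\mathbb C^L$ has volume $\pi^Ls^{2L}/L!$. Hence
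$$\Pr(\|H\|\le s)\le s^{2L}. \tag{2}$$

**Corollary 2.** *Under (P), the decoder has full diversity: its block error probability is $O(\rho^{-L})$.*

*Proof.* Suppose the first wrong decision occurs at stage $k$. The true candidate has projected residual of norm at most $\|w\|$, and therefore so does the chosen candidate. Their difference $a\in D_k$ satisfies $\sqrt\rho\,\delta_k(H,a)\le2\|w\|$. By (P), $\|H\|\le C\|w\|/\sqrt\rho$ for a constant $C$. By (2), this has probability at most $C^{2L}\,\mathbb E\|w\|^{2L}\rho^{-L}$. ∎

This argument accounts for error propagation in PIC-SIC.

## 4. Why the theorem has this form

In this section $\mathcal A\subset\mathbb Z[i]$.

### Example 1: the 2008 wording is false

Take $n_t=n_r=1$, groups $\{1,2\}$ and $\{3,4\}$, and
$$X(x)=\bigl(x_1+\sqrt2x_4,\;\;x_2+\sqrt2x_4,\;\;x_3+\sqrt2x_4\bigr).$$
Since $\sqrt2\notin\mathbb Q(i)$, condition (F) holds. The columns of $G(h)$ are
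$$g_1=he_1,\qquad g_2=he_2,\qquad g_3=he_3,\qquad g_4=\sqrt2\,h(e_1+e_2+e_3).$$
For $h\neq0$, any three of them are independent. So the interference matrices have full column rank, and no column lies in the span of the other group. All the printed hypotheses of [1] hold.

However, $g_1+g_2=g_4/\sqrt2-g_3$. Thus $\delta_1(h,a)=0$ for $a=(\alpha,\alpha,0,0)$ with $0\ne\alpha\in\Delta\mathcal A$, and (P) fails for both decoders.

The printed PIC-SIC condition can also be read as requiring later columns to avoid the span of the current group. That requirement is absent from the corrected criterion, and it is not necessary. The code $(x_1+\sqrt2x_2,\;x_1+x_3)$ with groups $\{1,2\},\{3\}$ satisfies (R) and (S) for PIC-SIC, although $g_3\in\operatorname{span}(g_1,g_2)$.

### Example 2: the rank hypothesis cannot be dropped

Take the code (42) of [1], with groups $\{1,2\}$ and $\{3,4\}$:
$$X(x)=\begin{pmatrix}p_1&q_1&0\\0&p_2&q_2\end{pmatrix},\qquad
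\begin{pmatrix}p_1&q_1\\p_2&q_2\end{pmatrix}
=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix}
\begin{pmatrix}x_1&x_3\\x_2&x_4\end{pmatrix},$$
where $\tan\theta$ is irrational.

A nonzero difference in the first group has $p_1p_2\ne0$. The first two columns of $X$ are then independent for all complex $q_1,q_2$. The same argument applies to the second group and the last two columns. By (1), condition (S) holds, and hence so does (F).

Write $H=[h_1,h_2]$ with $h_1,h_2\in\mathbb C^{n_r}$. Then
$$HX=[\,p_1h_1,\;\;q_1h_1+p_2h_2,\;\;q_2h_2\,].$$
Minimizing the squared norm over $(q_1,q_2)\in\mathbb C^2$ gives, for $a\in D_1$,
$$\delta_1(H,a)^2=|p_1|^2\|h_1\|^2+|p_2|^2\operatorname{dist}(h_2,\mathbb Ch_1)^2. \tag{3}$$
Fix $h_2\neq0$, take $h_1=\varepsilon h_2$, and let $\varepsilon\downarrow0$. Then $\delta_1\to0$ while $\|H\|\ge\|h_2\|$. So (P) fails for both decoders and every $n_r$.

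Diversity itself is lost. Put
$$Z=\|h_1\|^2+\operatorname{dist}(h_2,\mathbb Ch_1)^2 .$$
Given $h_1\ne0$, the component of $h_2$ orthogonal to $h_1$ is a standard complex Gaussian vector of dimension $n_r-1$. Hence $Z$ is distributed as a sum of $2n_r-1$ independent unit exponentials. Therefore, for some $\kappa>0$,
$$\Pr(Z\le1/\rho)\ge\kappa\,\rho^{-(2n_r-1)}\qquad(\rho\ge1).$$

Fix two values of the first group, with difference $a$. When $Z\le1/\rho$, equation (3) gives $\sqrt\rho\,\delta_1(H,a)\le\|a\|$. Given such a channel, if one value is sent, the decoder prefers the other with probability at least $Q(\|a\|/\sqrt2)>0$, where $Q$ is the standard Gaussian tail function.

So the error probability is at least a constant times $\rho^{-(2n_r-1)}$. **The diversity is at most $2n_r-1$**, whereas [1, Theorem 3] asserts $2n_r$. For $n_r=1$ the reason is easy to see: the projection almost surely erases the last two time slots, leaving only the path $h_1$.

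The interference matrices here have full column rank whenever $h_1\ne0$ and $h_2\ne0$. Thus the standing assumption of [1] must be read as holding for *every* nonzero channel; almost every channel is not enough. Splitting the symbols into real and imaginary parts changes none of the subspaces, so the example also applies to the real model of [3].

## 5. Codes that do not satisfy (R)

### An exact criterion

Let $U_k\subset\mathbb F^n$ be the subspace of vectors supported on $J_k$. For a matrix $M$ with $n_t$ rows, put
$$\sigma(M)=\min_{\|H\|=1}\|HM\|=\sqrt{\lambda_{\min}(MM^*)}.$$

**Proposition 3.** *For every code and either decoder:*

1. *(S) holds if and only if $\sigma(X(a+u))>0$ for all $k$, $a\in D_k$ and $u\in U_k$.*
2. *(P) holds if and only if $\inf_{u\in U_k}\sigma(X(a+u))>0$ for all $k$ and $a\in D_k$.*

*Proof.* Since $V_k(H)=G(H)U_k$, equation (1) gives
$$\delta_k(H,a)=\min_{u\in U_k}\|HX(a+u)\|.$$
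The minimum is attained, which proves part 1. Exchanging two infima gives
$$\inf_{\|H\|=1}\delta_k(H,a)=\inf_{u\in U_k}\sigma(X(a+u)).$$
Part 2 follows by homogeneity and the finiteness of the sets $D_k$. ∎

Part 1 is the reformulation of Natarajan and Rajan [3]. Part 2 shows what their condition lacks: the matrices must have full rank *uniformly* in the interference $u$.

### Regularization restores full diversity

Guo and Xia also define an MMSE-type "asymptotic optimal" (AO) group decoder [1, Section V]. Let $y_k$ be the input to stage $k$. This is $y$ itself for AO, and $y$ with the earlier decisions subtracted for AO-SIC. The decoder chooses the candidate $\bar x$ for group $k$ that minimizes
$$z^*(I+\rho B_kB_k^*)^{-1}z,\qquad z=y_k-\sqrt\rho\,G(H)\bar x,$$
where $\bar x$ is padded with zeros outside $I_k$.

They assert that the PIC criterion carries over to this decoder. By Example 2, this cannot in general be deduced from the performance of PIC. It is nevertheless true.

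**Theorem 4.** *If (S) holds for PIC (respectively PIC-SIC), then the AO (respectively AO-SIC) decoder has block error probability $O(\rho^{-n_rn_t})$. Hypothesis (R) is not needed.*

The idea that an MMSE penalty keeps competing vectors bounded comes from regularized lattice decoding; see Jaldén and Elia [7]. We also use one classical result, here and nowhere else.

> **Hörmander's inequality [8].** If a real polynomial $f$ has no zero on $\mathbb R^d$, then there are $c>0$ and $\mu\ge0$ such that $|f(u)|\ge c(1+\|u\|)^{-\mu}$ for all $u\in\mathbb R^d$.

*Proof of Theorem 4.* Fix $k$ and $a\in D_k$, and put $M_u=X(a+u)$ for $u\in U_k$. By Proposition 3, $\det(M_uM_u^*)$ is an everywhere positive polynomial in the real coordinates of $u$. Moreover,
$$\det(M_uM_u^*)\le\sigma(M_u)^2\,\|M_u\|^{2(n_t-1)},\qquad \|M_u\|=O(1+\|u\|).$$
Hörmander's inequality therefore gives $c>0$ and $\nu\ge0$, common to the finitely many pairs $(k,a)$, such that
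$$\|G(H)(a+u)\|\ge c\,(1+\|u\|)^{-\nu}\|H\|. \tag{4}$$

Next, we have the standard identity
$$z^*(I+\rho B_kB_k^*)^{-1}z=\min_{u\in U_k}\Bigl(\|z-\sqrt\rho\,G(H)u\|^2+\|u\|^2\Bigr).$$
Indeed, both sides equal the least squared norm of a solution $\xi$ of $[\,I\mid\sqrt\rho B_k\,]\xi=z$. So the decoder minimizes
$$\|y_k-\sqrt\rho\,G(H)(\bar x+u)\|^2+\|u\|^2 \tag{5}$$
jointly over the candidates $\bar x$ and over $u\in U_k$.

Suppose the first wrong decision occurs at stage $k$. Then $y_k=\sqrt\rho\,G(H)(x'+x'')+w$, where $x'$ and $x''$ are the parts of $x$ on $I_k$ and $J_k$. Put
$$T=1+\|w\|+\max_{b\in\mathcal A^n}\|b\|.$$
The true pair $(x',x'')$ gives (5) a value at most $T^2$, and hence so does the minimizing pair $(\hat x,\hat u)$. Set $a=x'-\hat x\in D_k$ and $u=x''-\hat u\in U_k$. The triangle inequality gives
$$\|u\|\le2T,\qquad \sqrt\rho\,\|G(H)(a+u)\|\le2T.$$
By (4), an error therefore forces $\|H\|\le CT^{\nu+1}/\sqrt\rho$ for a constant $C$. The variable $T$ is independent of $H$ and has finite moments of all orders. By (2), the error probability is at most
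$$C^{2L}\,\mathbb E\bigl[T^{2L(\nu+1)}\bigr]\,\rho^{-L}.\qquad∎$$

In particular, the code of Example 2 has full diversity with the AO decoder, which searches over the same groups as PIC.

## References

[1] X. Guo and X.-G. Xia, "On full diversity space-time block codes with partial interference cancellation group decoding," arXiv:0805.2629 (2008); *IEEE Trans. Inf. Theory* 55(10) (2009), 4366–4385.

[2] X. Guo and X.-G. Xia, "Correction to 'On full diversity space-time block codes with partial interference cancellation group decoding'," *IEEE Trans. Inf. Theory* 56(7) (2010), 3635–3636.

[3] L. P. Natarajan and B. S. Rajan, "A new full-diversity criterion and low-complexity STBCs with partial interference cancellation decoding," arXiv:1004.2131 (2010).

[4] L. P. Natarajan and B. S. Rajan, "Distributed STBCs with full-diversity partial interference cancellation decoding," arXiv:1009.3387 (2010).

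[5] J.-K. Zhang, J. Liu and K. M. Wong, "Linear Toeplitz space time block codes," *Proc. IEEE Int. Symp. Inf. Theory*, 2005.

[6] Y. Shang and X.-G. Xia, "Space-time block codes achieving full diversity with linear receivers," *IEEE Trans. Inf. Theory* 54(10) (2008), 4528–4547.

[7] J. Jaldén and P. Elia, "DMT optimality of LR-aided linear decoders for a general class of channels, lattice designs, and system models," arXiv:0905.4023 (2009).

[8] L. Hörmander, "On the division of distributions by polynomials," *Ark. Mat.* 3 (1958), 555–568.
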